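\documentclass[reqno]{amsart}

\usepackage{tikz}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\arcs}{%
  \draw[very thin] (0.5,0) -- (10.5,0);
  \foreach \x in {1,...,10} \filldraw (\x,0) circle (1.9pt);
  \foreach \c/\r in {4/1.5,5/1.5,8/1,9/3,10/1.5}
    \draw (\c,0) arc (0:180:\r);
}

\title{$n!$ matchings by sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Claesson and Linusson proved that the matchings on $2n$ points with
  no left-nestings correspond bijectively to inversion tables of length
  $n$. We give a one-paragraph proof that uses no induction and never
  inserts or deletes an arc. An arbitrary matching is an inversion
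  table together with an ordering of each block of consecutive openers,
  and it has no left-nestings exactly when every block is sorted. We
  also treat factorial posets and left-crossings without recursion, and
  we count the $Q$-factorial posets, as asked for by Claesson and
  Linusson.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{matching} on $[2n]=\{1,\dots,2n\}$ divides these points into $n$
pairs, called \emph{arcs}. The smaller point of an arc is its
\emph{opener} and the larger is its \emph{closer}. For instance,
$$M=\{(1,4),(2,5),(6,8),(3,9),(7,10)\}$$
is drawn like this:
\begin{center}
  \begin{tikzpicture}[line width=.5pt, scale=0.45, font=\small]
    \arcs
    \foreach \x in {1,...,10} \node at (\x,-0.7) {\x};
  \end{tikzpicture}
\end{center}
Two arcs $(p,s)$ and $(q,r)$ form a \emph{nesting} if $p<q<r<s$. It is
a \emph{left-nesting} if the two openers are adjacent, and a
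\emph{right-nesting} if the two closers are adjacent. The only nesting
in $M$ consists of $(3,9)$ and $(6,8)$, so $M$ has no left-nestings.

Matchings with neither left- nor right-nestings arose in
Stoimenow's work~\cite{stoim} on Vassiliev invariants.
Zagier~\cite{zagier} found their generating function, and
Bousquet-M\'elou, Claesson, Dukes and Kitaev~\cite{BCDK} related them to
unlabeled interval orders. Claesson and Linusson~\cite{CL} then found
that forbidding only the left-nestings leaves $n!$ matchings on $[2n]$.
They proved this by a bijection with inversion tables, and did the same
for a class of labeled posets that they named factorial.

Their proof for matchings, the simplest we know of in the literature,
adds one arc at a time. It is written out in detail by
Levande~\cite[\S2]{levande}, and Eriksen and Sj\"ostrand~\cite{ES} build
on it. One determines where a new last arc can be inserted without
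creating a left-nesting. One then checks that deleting the last arc
creates no left-nesting either, although it can make two openers
adjacent. Induction gives a bijection, and unwinding the recursion gives
a formula for its inverse.

Our proof of Theorem~\ref{thm:matchings} needs none of these steps. We
apply the formula to \emph{all} matchings. Those with a given inversion
table differ only in the order of the openers between consecutive
closers, and the theorem reduces to the fact that a finite set of
integers has exactly one increasing arrangement.

The bijection is that of Claesson and Linusson; what we offer is the
shorter route to it. The ingredients have also appeared before. The
words by which we record matchings are the \emph{matching permutations}
of Ma, Kitaev, Yeh and Yeh~\cite[\S3.1]{MKYY}, who identify
left-nestings and left-crossings with descents and ascents between
adjacent openers, and study their distribution using grammars. That the
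order within a run of openers is forced when there are no left-nestings
is observed in \cite[\S5]{CL}, where it serves a different bijection,
onto upper triangular matrices. No result from these papers is assumed
below.

Theorem~\ref{thm:posets} is the companion result for posets. There we
follow \cite{CL}, except that a one-line check of transitivity replaces
a recursive construction. The last two sections record what else the two
proofs give.

\section{Matchings without left-nestings}

An \emph{inversion table} of length $n$ is an integer sequence
$(a_1,\dots,a_n)$ with $0\le a_i<i$ for all $i$. The set $\I_n$ of these
has $n!$ elements. Given a matching on $[2n]$, label its closers
$\bar1,\dots,\bar n$ from left to right, and give the label $i$ to the
opener matched with $\bar\imath$. The \emph{table} of the matching is
$(a_1,\dots,a_n)$, where $a_i$ counts the closers that precede the
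opener $i$.

\begin{theorem}[Claesson and Linusson]\label{thm:matchings}
  Taking tables is a bijection from the matchings on $[2n]$ with no
  left-nestings onto $\I_n$. In particular, there are $n!$ such
  matchings.
\end{theorem}

\begin{proof}
  Reading the labels from left to right identifies the matchings on
  $[2n]$ with the words
  \begin{equation}\label{eq:word}
    B_0\,\bar1\,B_1\,\bar2\,\cdots\,B_{n-1}\,\bar n
  \end{equation}
  in which the possibly empty blocks $B_0,\dots,B_{n-1}$ together
  contain each of $1,\dots,n$ once, and each $i$ precedes $\bar\imath$.
  The letter $i$ lies in $B_{a_i}$, so the last condition says that
  $a_i<i$. To choose a matching is therefore to choose any table in
  $\I_n$, which distributes the letters among the blocks, and then any
  order within each block. Now, an opener $i$ immediately followed by an
  opener $j$ gives a left-nesting if and only if $\bar\jmath$ precedes
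  $\bar\imath$, that is, $i>j$. So for each table exactly one choice of
  orders avoids left-nestings: the one that makes every block
  increasing.
\end{proof}

For example, the table $(0,0,2,0,2)$ puts $1$, $2$ and $4$ in $B_0$, and
$3$ and $5$ in $B_2$. Sorting the blocks and joining each $i$ to
$\bar\imath$ gives the matching from the introduction:
\begin{center}
  \begin{tikzpicture}[line width=.5pt, scale=0.45, font=\small]
    \arcs
    \foreach \x/\k in {1/1,2/2,3/4,6/3,7/5}
      \node[anchor=base] at (\x,-1) {$\k$};
    \foreach \x/\k in {4/1,5/2,8/3,9/4,10/5}
      \node[anchor=base] at (\x,-1) {$\bar{\k}$};
  \end{tikzpicture}
\end{center}
In all, $3!\cdot 2!=12$ matchings have this table, and each of the other
eleven has a left-nesting.

\section{Factorial posets}

\begin{definition}[\cite{CL}]
  A strict partial order $\prec$ on $[n]$ is \emph{factorial} if, for
  all $i,j,k\in[n]$,
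  \begin{equation}\label{eq:factorial}
    j\prec k\implies j<k
    \qquad\text{and}\qquad
    i<j\prec k\implies i\prec k.
  \end{equation}
  Its \emph{table} is $(a_1,\dots,a_n)$, where $a_k=\#\{j:j\prec k\}$.
\end{definition}

\begin{theorem}[Claesson and Linusson]\label{thm:posets}
  Taking tables is a bijection from the factorial posets on $[n]$ onto
  $\I_n$. In particular, there are $n!$ such posets.
\end{theorem}

\begin{proof}
  A binary relation $\prec$ on $[n]$ satisfies \eqref{eq:factorial} if
  and only if each set $\{j:j\prec k\}$ is an initial segment
  $\{1,\dots,a_k\}$ with $0\le a_k<k$. Thus such relations correspond
  bijectively to inversion tables. Each of them is already a strict
  partial order: it is irreflexive, and $i\prec j\prec k$ gives
  $i<j\prec k$ and hence $i\prec k$.
\end{proof}

If a factorial poset and a matching have the same table, then
$$
i\prec k \iff i\le a_k \iff
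\text{$\bar\imath$ precedes $k$ in \eqref{eq:word}}.
$$
So the composite bijection from matchings to posets, also described in
\cite{CL}, places one arc below another when it lies entirely to its
left. In our example both $1$ and $2$ are below both $3$ and $5$, while
$4$ is isolated.

\section{Left-crossings}

Two arcs $(p,r)$ and $(p+1,s)$ with $p+1<r<s$ form a
\emph{left-crossing}. In \cite[\S5]{CL} the next result is obtained from
a second insertion rule.

\begin{theorem}[Claesson and Linusson]
  Taking tables is a bijection from the matchings on $[2n]$ with no
  left-crossings onto $\I_n$.
\end{theorem}

\begin{proof}
  In \eqref{eq:word}, an opener $i$ immediately followed by an opener
  $j$ gives a left-crossing if and only if $i<j$. For each table, the
  only way to avoid this is to make every block decreasing.
\end{proof}

More generally, reversing every block is an involution on all matchings
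on $[2n]$ that preserves the table and exchanges the number of
left-nestings with the number of left-crossings. It sends our example to
$4\,2\,1\,\bar1\,\bar2\,5\,3\,\bar3\,\bar4\,\bar5$. The resulting
symmetry is known in stronger forms, proved with oscillating tableaux in
\cite[\S5]{CL} and with grammars in \cite{MKYY}.

\section{A generalization}

Let $Q$ be a poset on $[n]$. A strict partial order $\prec$ on $[n]$ is
\emph{$Q$-factorial} if it satisfies \eqref{eq:factorial} with $<_Q$ in
place of $<$. The problem that closes \cite{CL} asks for the number of
these. Recall that an \emph{order ideal} of a poset is a downward closed
subset, possibly empty.

\begin{proposition}
  The number of $Q$-factorial posets is $d_1d_2\cdots d_n$, where $d_k$
  is the number of order ideals of $Q$ contained in $\{j:j<_Qk\}$.
\end{proposition}

\begin{proof}
  A binary relation $\prec$ satisfies the two conditions if and only if
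  each set $\{j:j\prec k\}$ is one of the $d_k$ ideals in the statement.
  Hence there are $d_1\cdots d_n$ such relations. Each is irreflexive,
  and each is transitive because $i\prec j\prec k$ gives
  $i<_Qj\prec k$ and hence $i\prec k$.
\end{proof}

When $Q$ is the chain $1<\dots<n$ we have $d_k=k$, and the product is
$n!$ again.

\end{document}
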